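\documentclass[11pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\step}[1]{\smallskip\underline{\textit{#1}}}
\newcommand\blfootnote[1]{\begingroup\renewcommand\thefootnote{}\footnote{#1}\addtocounter{footnote}{-1}\endgroup}

\title{On the topological realization of homomorphisms and homotopy actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
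\maketitle

\begin{abstract}
Let $K$ be a non-empty CW-complex with group of self-homotopy equivalences $\E(K)$, and let $f:G\to H$ and $\rho:H\to\E(K)$ be homomorphisms of arbitrary groups. We determine when there is a space $X$, weak homotopy equivalent to $K$, for which the natural maps $Aut(X)\to\E(X)\to\E(K)$ are $f$ and $\rho$. This happens if and only if $\rho f$ is induced by an action of $G$. The space can be chosen to be Hausdorff or, if $K$ is connected, Alexandroff. We also solve the problem for connected finite spaces and realize actions of arbitrary groups on homotopy and homology groups.
\end{abstract}

\section{Introduction}
\blfootnote{2020 Mathematics Subject Classification: 55P10, 06A06, 06A11, 54H15, 55R35.}
\blfootnote{Keywords: homeomorphism group, self-homotopy equivalence, homotopy action, Alexandroff space, weak homotopy type.}

A $T_0$ space in which all intersections of open sets are open is the same thing as a poset. These spaces, called Alexandroff spaces, carry two quite different homotopy theories. M.C. McCord \cite{mccord} showed that they represent all weak homotopy types. R.E. Stong \cite{stong} showed that a finite one is homotopy equivalent to a space, its core, whose only self-homotopy equivalences are homeomorphisms. The theory of cores was extended to certain infinite spaces in \cite{kukiela}.

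The gap between the two theories is useful in realization problems. For a space $X$, write $Aut(X)$ for its group of homeomorphisms, $\E(X)$ for its group of free homotopy classes of self-homotopy equivalences, and $\tau:Aut(X)\to\E(X)$ for the natural map. J. de Groot \cite{degroot} proved that every group is of the form $Aut(X)$. P.J. Chocano, M.A. Mor\'on and F.R. Ruiz del Portal proved that every homomorphism $f:G\to H$ is the map $\tau$ of an Alexandroff space \cite[Theorem 1.2]{cmr}. The weak homotopy type of that space is dictated by the construction. For finite $G$ and $H$ they also prescribed the weak homotopy type of a compact CW-complex, without prescribing $\tau$ \cite[Theorem 1.3]{cmr}, and they suggested that the groups need not be finite.

C. Costoya, R. Gomes and A. Viruel asked which modules arise from the action of $\E(X)$ on homology \cite[Question 1.1]{cgv1}, and realized finitely generated permutation modules of finite groups. In \cite{cgv2} they rigidified simplicial actions on finite complexes. This allowed them to realize actions of finite groups on finitely presented fundamental groups and on finitely generated higher homotopy groups. Among simply connected CW-complexes, every finite group was realized as $\E(X)$ in \cite{cv}. The recent preprint \cite{bly} treats arbitrary groups, together with permutation modules over subrings of $\mathbb{Q}$ in a range of degrees. For a CW-complex, of course, the weak homotopy type determines $\E(X)$.

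We fix some terminology in order to prescribe all these data at once. Let $e:K\to X$ be a weak homotopy equivalence, where $K$ is a CW-complex. Each map $\phi:X\to X$ \emph{induces} a self-map $\sigma(\phi)$ of $K$, unique up to homotopy, with $\phi e\simeq e\sigma(\phi)$. Thus we have homomorphisms
$$Aut(X)\xrightarrow{\ \tau\ }\E(X)\xrightarrow{\ \sigma\ }\E(K).$$
Given $f:G\to H$ and $\rho:H\to\E(K)$, we say that $X$ \emph{realizes} $(f,\rho)$ if, for some $e$, there are isomorphisms $Aut(X)\cong G$ and $\E(X)\cong H$ that turn $\tau$ into $f$ and $\sigma$ into $\rho$. A homomorphism $\alpha:G\to\E(K)$ is \emph{induced by an action} if there are a $G$-space $Z$ and a weak homotopy equivalence $K\to Z$ such that each $g\in G$ induces $\alpha(g)$. This is the condition that G. Cooke \cite{cooke} translated into a lifting problem for classifying spaces.

The first result takes care of the homeomorphisms.

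\begin{lem}\label{lem:aut}
Let a group $G$ act on a connected Alexandroff space $Z$. There is an Alexandroff $G$-space $X$ containing $Z$ as an equivariant deformation retract such that $G\to Aut(X)$ is an isomorphism. If $G$ and $Z$ are finite, then $X$ can be chosen finite.
\end{lem}

Our main result describes all the pairs that can be realized.

\begin{thm}\label{thm:main}
Let $K$ be a non-empty CW-complex and let $f:G\to H$ and $\rho:H\to\E(K)$ be homomorphisms of groups. The following are equivalent.
\begin{enumerate}
\item[(1)] The composition $\rho f$ is induced by an action.
\item[(2)] Some topological space realizes $(f,\rho)$.
\item[(3)] Some Hausdorff space realizes $(f,\rho)$.
\end{enumerate}
If $K$ is connected, then they are also equivalent to:
\begin{enumerate}
\item[(4)] Some Alexandroff space realizes $(f,\rho)$.
\end{enumerate}
\end{thm}

The homomorphism $\rho$ itself need not be induced by an action. Such pairs are out of reach of the methods of \cite{cmr,cgv1,cgv2}, where $\E(X)$ is computed as the group of homeomorphisms of a core; see Example \ref{ex:kernel}. For finite spaces cores cannot be avoided, and the answer is different.

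\begin{thm}\label{thm:finite}
Let $K$ be a connected CW-complex. A pair $(f,\rho)$ is realized by a finite $T_0$ space if and only if $G$ and $H$ are finite and $\rho$ is induced by a simplicial action on a finite simplicial complex.
\end{thm}

When $f$ is the identity, Theorem \ref{thm:finite} is essentially the rigidification of \cite{cgv2}. The Hausdorff case of Theorem \ref{thm:main} follows from a statement about monoids. It is a homotopical counterpart of V. Trnkov\'a's theorem that every monoid is the monoid of non-constant self-maps of a metrizable space \cite{trnkova}. Continuity of actions is understood as in Definition \ref{df:action}.

\begin{thm}\label{thm:monoid}
Let a Hausdorff topological monoid $M$ act on a non-empty Hausdorff space $K$. There are a Hausdorff $M$-space $X$ and an equivariant weak homotopy equivalence $K\to X$ such that the action identifies $M$ with the set of all non-constant continuous self-maps of $X$. None of these maps is null-homotopic, and two of them are homotopic if and only if they lie in the same path component of $M$.
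\end{thm}

Taking $\rho$ trivial gives a common extension of Theorems 1.2 and 1.3 of \cite{cmr}, which confirms the suggestion made there. Taking $G$ trivial shows that every homomorphism $H\to\E(K)$ occurs as $\sigma$. We record the consequences.

\begin{cor}\label{cor:type}
Let $f:G\to H$ be a homomorphism of groups and let $K$ be a non-empty CW-complex. There is a space $X$, weak homotopy equivalent to $K$, with $Aut(X)\cong G$, $\E(X)\cong H$ and $\tau=f$. It can be chosen to be Alexandroff or to be Hausdorff. If $G$, $H$ and $K$ are finite, it can be chosen to be a finite $T_0$ space.
\end{cor}

\begin{cor}\label{cor:modules}
Let $H$ be a group and let $M_2,M_3,\dots$ be $\Z H$-modules.
\begin{enumerate}
\item[(a)] For every group $\Pi$ and every homomorphism $H\to Out(\Pi)$ there is a connected Alexandroff space $X$ with $\E(X)\cong H$, $\pi_1(X)\cong\Pi$ and $\pi_n(X)\cong M_n$ for all $n\geq2$, such that $\pi_1(X)$ acts trivially on each of these $\pi_n(X)$ and $\E(X)$ induces the given outer action and module structures.
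\item[(b)] If every $M_n$ is free as an Abelian group, then there is a simply connected Alexandroff space $X$ with $\E(X)\cong H$ and $H_n(X)\cong M_n$ as $\Z H$-modules for all $n\geq2$.
\end{enumerate}
\end{cor}

Section \ref{sec:prelim} collects known results and two standard constructions. Section \ref{sec:examples} explains by examples the difficulty in Theorem \ref{thm:main}. Lemma \ref{lem:aut} and Theorem \ref{thm:finite} are proved in Section \ref{sec:finite}. Section \ref{sec:labelled} introduces posets with many homotopies, which are used in Section \ref{sec:alexandroff} to prove the Alexandroff case of Theorem \ref{thm:main}. Theorem \ref{thm:monoid} and the Hausdorff case are proved in Section \ref{sec:hausdorff}, and the corollaries in Section \ref{sec:corollaries}.

\section{Preliminaries}\label{sec:prelim}

All Alexandroff spaces are $T_0$ and are identified with posets. The open sets are the lower sets and the continuous maps are the order-preserving ones. We put $U_x=\{y\mid y\leq x\}$ and $F_x=\{y\mid y\geq x\}$. The order complex of a poset $X$ is $\K(X)$, and $|X|$ is its geometric realization. A simplicial complex is also regarded as the poset of its simplices. The cardinality of a set $S$ is $\#S$, and $0\in\N$. We refer to \cite{barmak,kukiela} for background.

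\begin{prop}\label{prop:homotopy}
If $X$ is an Alexandroff space, then a map $h:X\times[0,1]\to T$ that is continuous in each variable is continuous. In particular, two order-preserving maps $\phi\leq\psi$ are homotopic.
\end{prop}
\begin{proof}
Let $V$ be an open set containing $h(x,t)$. Then $h(x,t')\in V$ for $t'$ near $t$, and hence $h(U_x\times\{t'\})\subseteq V$. For the last claim, use $\phi$ when $t<1$ and $\psi$ when $t=1$.
\end{proof}

A finite poset is a \emph{minimal finite space} if no point covers exactly one point and no point is covered by exactly one point.

\begin{thm}[\cite{stong}]\label{thm:stong}
Every finite poset is homotopy equivalent to a minimal finite space. If $D$ is a minimal finite space, then the identity is the only self-map of $D$ homotopic to the identity. Hence $\tau:Aut(D)\to\E(D)$ is an isomorphism.
\end{thm}

\begin{thm}[\cite{mccord}]\label{thm:mccord}
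(a) For every poset $X$ there is a natural weak homotopy equivalence $|X|\to X$.

(b) Let $g:T'\to T$ be continuous and let $\mathcal{U}$ be an open cover of $T$ closed under non-empty finite intersections. If $g^{-1}(U)\to U$ is a weak homotopy equivalence for each $U\in\mathcal{U}$, then so is $g$.
\end{thm}

\begin{df}\label{df:action}
An action of a topological monoid $M$ on a space $T$, including the multiplication of $M$, is only required to be continuous in each variable and continuous on $C\times T$ for each compact $C\subseteq M$.
\end{df}

This convention covers geometric realizations of simplicial actions.

\begin{lem}\label{lem:N}
Suppose that $\rho f$ is induced by an action. After replacing $K$ by a homotopy equivalent CW-complex, there is a monoid $N$ acting on $K$, obtained by realizing an action of a simplicial monoid, with the following properties: $\pi_0(N)=H$; each $n\in N$ acts by a map in the class $\rho([n])$; and $G$ is a group of vertices of $N$, containing the unit, with $[g]=f(g)$.
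\end{lem}
\begin{proof}
Let $Z$ be a $G$-space inducing $\rho f$. Multiplying it by the cone on the discrete set $G$, we make the action faithful. Let $S$ be the singular simplicial set of $Z$ and replace $K$ by its realization. Since $S$ is a Kan complex, the components of the simplicial monoid $\mathrm{Hom}(S,S)$ are the homotopy classes of self-maps of $K$. Let $N$ be the realization of the submonoid of $\mathrm{Hom}(S,S)\times H$ formed by the pairs $(u,h)$ with $u$ in the component $\rho(h)$. Embed $G$ by $g\mapsto(g,f(g))$.
\end{proof}

\begin{lem}\label{lem:fibrations}
Let $N$ and $K$ be as in Lemma \ref{lem:N}. There are a connected simplicial complex $\Sigma$, Serre fibrations $E\to B$ and $P\to B$ over $B=|\Sigma|$, a point $p_0\in P$ over a vertex $v_0$, and a right action of $N$ on $P$ by maps $R_n$ over $B$, such that:
\begin{enumerate}
\item[(a)] $P$ is weakly contractible, and $n\mapsto p_0n$ is a weak homotopy equivalence from $N$ to the fiber of $P$ over $v_0$.
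\item[(b)] The fibers of $E$ are weak homotopy equivalent to $K$, and there is a weak homotopy equivalence $\xi:K\to E\times_BP$ for which $id\times R_n$ induces $\rho([n])^{-1}$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\pi_0(N)$ is a group, the projections of the bar constructions $B(*,N,K)$ and $B(*,N,N)$ to $BN$ are quasifibrations with fibers $K$ and $N$, and $B(*,N,N)$ is contractible \cite[Proposition 7.5 and Theorem 7.6]{may}. Choose a homotopy equivalence $|\Sigma|\to BN$ that sends a vertex $v_0$ to the base point, and let $E$ and $P$ be the respective homotopy pullbacks. If $p_0$ corresponds to $1\in N$, then (a) holds.

The action on $K$ gives a pairing $P\times K\to E$ over $B$ with $(pn)k=p(nk)$, and $k\mapsto p_0k$ is a weak homotopy equivalence to the fiber over $v_0$. Since $P$ is weakly contractible, $\xi(k)=(p_0k,p_0)$ is a weak homotopy equivalence. We have $(id\times R_n)\xi(nk)=((p_0n)k,p_0n)$, and a path in $P$ from $p_0n$ to $p_0$ deforms this map of $k$ into $\xi$. This proves (b).
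\end{proof}

\section{Examples and motivation of the proof of Theorem \ref{thm:main}}\label{sec:examples}

The first example shows that condition (1) can fail, and that it is weaker than the same condition on $\rho$.

\begin{ex}\label{ex:kernel}
By \cite{em}, a non-zero class in $H^3(\Z_3;\Z_3)$ is the obstruction of a homomorphism $\rho:\Z_3\to Out(\Pi)$ that comes from no extension $1\to\Pi\to\Gamma\to\Z_3\to1$. Let $K=K(\Pi,1)$, so that $\E(K)=Out(\Pi)$. Then $\rho$ is not induced by an action, because the fundamental group of the Borel construction would be such an extension. Hence no space realizes $(id,\rho)$.

Now let $f:\Z\to\Z_3$ be the projection. Every homomorphism $\Z\to\E(K)$ is induced by an action, namely on the infinite cyclic cover of a mapping torus. By Theorem \ref{thm:main}, some Alexandroff space realizes $(f,\rho)$. It is not homotopy equivalent to any space for which $\tau$ is an isomorphism.
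\end{ex}

\begin{ex}\label{ex:circle}
Suppose that $H$ acts on $K$. Let $E\to B=BH$ be the Borel construction and let $P$ be the universal cover of $B$. Then $E\times_BP\simeq K$ is a covering of $E$ with group $H$. If we replace $E$ by a poset whose points cannot be moved, we expect the deck transformations to be the only self-homotopy equivalences.

In general we must use the fibrations of Lemma \ref{lem:fibrations}, and the fiber $N$ of $P$ is not discrete. This causes two problems. First, paths in $N$ must give homotopies, so the model of $P$ has to be far from a core. Second, a map $\eta:K\to N$ gives an unwanted self-map over $E$, which induces $k\mapsto\eta(k)k$. For instance, let $N=S^1$ act on $K=S^1$ by rotations, so that $H$ is trivial. Then $\eta(z)=z^{-2}$ produces a reflection. We exclude such maps by making the model of $E$ much larger than the model of $P$ and applying the pigeonhole principle.
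\end{ex}

\section{Proof of Lemma \ref{lem:aut} and Theorem \ref{thm:finite}}\label{sec:finite}

We mark points with well-ordered chains and with weakly contractible minimal finite spaces. Both devices come from \cite{cmr}.

\begin{lem}\label{lem:orbits}
Let $G$ act on a connected poset $Z$. There is a connected poset $\widehat Z$ with a faithful action of $G$, containing $Z$ as an equivariant deformation retract, such that every homeomorphism of $\widehat Z$ that preserves each orbit belongs to $G$. It is finite if $G$ and $Z$ are finite.
\end{lem}
\begin{proof}
Let $C_0$ be the face poset of the complete bipartite graph on two copies of $G$. It is connected, $G$ acts freely on it, and no point of $C_0$ lies below two distinct points of one orbit. Let $C$ be $C_0$ with an added minimum $*$. Put $\widehat Z=Z\times C$ with the diagonal action. It deformation retracts to $Z=Z\times\{*\}$.

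Let $\phi$ be a homeomorphism that preserves each orbit. For $x\in Z\times C_0$ write $\phi(x)=g_xx$. If $x\leq x'$, then also $x\leq g_x^{-1}g_{x'}x'$, so $g_x=g_{x'}$. Since $Z\times C_0$ is connected, $g_x=g$ is constant. Now $g^{-1}\phi$ fixes $Z\times C_0$ pointwise and preserves $Z\times\{*\}$. It fixes $(z,*)$, which is the largest point of $Z\times\{*\}$ below $(z,c)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:aut}}]
Assign distinct ordinals $\alpha_O\geq2$ to the orbits $O$ of $\widehat Z$, finite if $\widehat Z$ is finite. For each $x\in O$ add two new chains, of order types $1$ and $\alpha_O$, and place them above $U_x$. The resulting poset $X$ is a $G$-space. Collapsing these chains to $x$ gives an equivariant retraction to $\widehat Z$ that is below the identity.

A point $x\in X$ lies in $\widehat Z$ if and only if $F_x$ is not a chain. So a homeomorphism $\phi$ of $X$ preserves $\widehat Z$ and sends the two chains at $x$ onto the two chains at $\phi(x)$. Comparing order types, $\phi$ preserves each orbit of $\widehat Z$, and hence it agrees there with some $g\in G$. Well-ordered sets have no non-trivial automorphisms, so $\phi=g$.
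\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:finite}}]
Let a finite space realize $(f,\rho)$. Then $G$ and $H$ are finite. If $D$ is a minimal finite space homotopy equivalent to it, then $H=Aut(D)$ acts simplicially on $\K(D)$ and induces $\rho$.

For the converse, let $Z$ be the face poset of a finite $H$-complex inducing $\rho$, and let $\widehat Z$ be given by Lemma \ref{lem:orbits} for the group $H$.

\step{Construction of $Z^+$.} By \cite[Example 6.1]{cmr} there is a weakly contractible minimal finite space with $17$ points and no non-trivial homeomorphism. Stack several copies of it, each one entirely below the next. The resulting poset $V$ is again a weakly contractible minimal finite space with $Aut(V)$ trivial. With enough copies we can assign distinct points $v_O\in V$, neither maximal nor minimal, to the orbits $O$ of $\widehat Z$. For each $x\in O$ attach a copy $V_x$ of $V$ by identifying $v_O$ with $x$, and extend the order by transitivity. We get a finite $H$-poset $Z^+$ whose Hasse diagram is the union of those of $\widehat Z$ and the $V_x$. By the choice of $v_O$, it is a minimal finite space.

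When a copy $V_x$ is attached to a poset $A$, the new order complex is the union of $\K(A)\vee\K(V_x)$ and the star of $x$. These two subcomplexes meet in a cone with apex $x$. Hence $\widehat Z\to Z^+$ is a weak homotopy equivalence.

\step{Homeomorphisms of $Z^+$.} Delete a point $z$ from the Hasse diagram of $Z^+$. A component with more than $\#Z^+-\#V$ points remains if and only if $z\notin\widehat Z$. So a homeomorphism $\phi$ preserves $\widehat Z$, and therefore it maps $V_x$ onto $V_{\phi(x)}$. This map must be the identity of $V$, so $x$ and $\phi(x)$ lie in the same orbit. By Lemma \ref{lem:orbits} and Theorem \ref{thm:stong}, $\E(Z^+)=Aut(Z^+)=H$, and $\sigma=\rho$. Finally, let $G$ act on $Z^+$ through $f$ and apply Lemma \ref{lem:aut}.
\end{proof}

\section{Posets of labelled simplices}\label{sec:labelled}

In this section and the next one $K$ is connected, $\rho f$ is induced by an action, and we keep the notation of Lemma \ref{lem:fibrations}. For a finite non-empty set $A$, let $\Delta^A$ be the simplex of formal convex combinations of elements of $A$. In particular, $\Delta^s\subseteq B$ for each $s\in\Sigma$.

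A \emph{poset over $\Sigma$} is a poset $L$ with an order-preserving map $s:L\to\Sigma$. Its fibers are denoted by $L_s$. For order-preserving maps over $\Sigma$ we write $\phi\sim\psi$ if they are homotopic through maps over $\Sigma$. This holds whenever $\phi\leq\psi$.

The next definition is a fiberwise version of G. Segal's device of labelling the vertices of simplices by distinct integers \cite{segal}.

\begin{df}
Let $T$ be a space over $B$ and let $\Omega$ be an infinite set. The poset $S_\Omega(T)$ over $\Sigma$ consists of the triples $y=(s,A,u)$, where $s\in\Sigma$, the set of labels $A=A_y\subset\Omega$ is finite and non-empty, and $u:\Delta^s\times\Delta^A\to T$ is a continuous map over $B$. We put $(s,A,u)\leq(s',A',u')$ if $s\subseteq s'$, $A\subseteq A'$ and $u$ is the restriction of $u'$.
\end{df}

Choose a point $e_v\in E$ over each vertex $v$ of $\Sigma$. We define
$$Y=S_\N(P),\qquad Q=\{(s,A,u)\in S_\Omega(E)\mid u(v,\omega)=e_v\text{ for all }v\in s,\ \omega\in A\},\qquad X_0=Q\times_\Sigma Y,$$
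where $\#\Omega$ is the successor cardinal of $2^{\#Y}$. Composition with $R_n$ defines a map $R_{n*}:Y\to Y$ over $\Sigma$.

\begin{lem}\label{lem:relabel}
Let $\iota$ be an injection of $\Omega$ (resp. $\N$) into itself, and let $\iota_*$ be the self-map of $Q$ (resp. $Y$) that renames the labels by $\iota$. Then $\iota_*\sim id$.
\end{lem}
\begin{proof}
We treat $Q$; the proof for $Y$ is identical. Let $\alpha,\beta$ be injections such that $\alpha(\omega)=\beta(\omega')$ implies $\omega=\omega'$. They have a common left inverse, which gives affine maps $\Delta^{\alpha A\cup\beta A}\to\Delta^A$. Composing $u$ with these maps, we get a self-map of $Q$ over $\Sigma$ that lies above both $\alpha_*$ and $\beta_*$. So $\alpha_*\sim\beta_*$, by a homotopy that does not move the points whose labels are fixed by $\alpha$ and $\beta$.

Identify $\Omega$ with $\Omega\times\N$. Let $\alpha_k(\omega,i)$ be $(\omega,i)$ if $i<k$ and $(\omega,i+1)$ if $i\geq k$. The previous paragraph applies to $\alpha_k$ and $\alpha_{k+1}$. Run that homotopy on $[1-2^{-k},1-2^{-k-1}]$ and use the identity at time $1$. Each point of $Q$ has finitely many labels, so its track is constant near time $1$. By Proposition \ref{prop:homotopy}, $\alpha_{0*}\sim id$.

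If an injection $\beta$ has image in $\Omega\times\{0\}$, then $\beta_*\sim\alpha_{0*}\sim id$. The same applies to $\beta\iota$, so $\iota_*\sim\beta_*\iota_*\sim id$.
\end{proof}

We write a map $\phi:L\to Y$ over $\Sigma$ as $\phi=(a,u)$, where $\phi(z)=(s(z),a(z),u_z)$. A family of maps indexed by $z\in L$ is \emph{compatible} if the map for $z$ is the restriction of the map for $z'$ whenever $z\leq z'$.

\begin{lem}\label{lem:criterion}
Let $\phi=(a,u)$ and $\psi=(b,u')$ be maps $L\to Y$ over $\Sigma$. Then $\phi\sim\psi$ in each of the following cases.
\begin{enumerate}
\item[(i)] There is a compatible family of continuous maps $\theta_z:\Delta^{s(z)}\times\Delta^{b(z)}\to\Delta^{a(z)}$ with $u'_z(t,\zeta)=u_z(t,\theta_z(t,\zeta))$.
\item[(ii)] We have $a=b$, and there is a compatible family of homotopies $h_z$ over $B$ from $u_z$ to $u'_z$.
\end{enumerate}
\end{lem}
\begin{proof}
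By Lemma \ref{lem:relabel} we may rename the labels of $\phi$ by $i\mapsto2i$ and those of $\psi$ by $i\mapsto2i+1$. It then suffices to find a common upper bound with labels $a(z)\sqcup b(z)$. The simplex on this set is the join of $\Delta^{a(z)}$ and $\Delta^{b(z)}$. Write its points as $[\zeta,\zeta',\ell]$ with $\ell\in[0,1]$. The upper bound sends $(t,[\zeta,\zeta',\ell])$ to
$$u_z\big(t,(1-\ell)\zeta+\ell\,\theta_z(t,\zeta')\big)\ \text{ in case (i)},\qquad h_z\big(t,(1-\ell)\zeta+\ell\zeta',\ell\big)\ \text{ in case (ii)}.\qedhere$$
\end{proof}

For $y\in Y_s$, the poset $U_y$ is the face poset of $\Delta^s\times\Delta^{A_y}$. Hence $|Y|$ is the barycentric subdivision of a cell complex with one such cell for each $y$. The maps $u$ assemble to a map $\varepsilon:|Y|\to P$ over $B$. In the same way $|X_0|$ has cells $\Delta^s\times\Delta^{A_q}\times\Delta^{A_y}$, and we obtain $\varepsilon:|X_0|\to E\times_BP$.

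\begin{lem}\label{lem:weak}
Both maps $\varepsilon$ are weak homotopy equivalences, and each $Q_s$ is non-empty and connected.
\end{lem}
\begin{proof}
Let $I$ be $\Omega$ or $\N$, with a linear order without a maximum. For a simplicial set $S$, let $C_I(S)$ be the cell complex with a simplex $\Delta^A$ for each finite non-empty $A\subset I$ and each $(\#A-1)$-simplex of $S$. We claim that the natural map $C_I(S)\to|S|$ is a weak homotopy equivalence. If $S$ is the standard $k$-simplex, then $C_I(S)$ is the simplicial complex of graphs of non-decreasing maps $A\to\{0,\dots,k\}$. Each finite subcomplex lies in a cone with apex $(i,k)$ for a large $i$, so $C_I(S)$ is contractible. The functor $C_I$ preserves colimits and takes inclusions to inclusions of subcomplexes. The claim follows by induction over skeleta and the gluing lemma.

Let $\Gamma_s(E)$ and $\Gamma_s(P)$ be the spaces of sections over $\Delta^s$. Evaluation at the barycenter $\hat s$ is a weak homotopy equivalence from each of them to the corresponding fiber. Since the fibers of $E$ are path-connected, some section in $\Gamma_s(E)$ takes the value $e_v$ at every $v\in s$. The singular simplices of $\Gamma_s(E)$ whose vertices are such sections form a Kan complex $S'$, and its inclusion in the singular complex of $\Gamma_s(E)$ is bijective on components and on homotopy groups. Let $S''$ be the singular complex of $\Gamma_s(P)$. Then $|Q_s|=C_\Omega(S')$ and $|Y_s|=C_\N(S'')$. So $|Q_s|$ and $|Y_s|$ map by weak homotopy equivalences to the fibers of $E$ and $P$ over $\hat s$. This proves the assertion on $Q_s$. It also shows that both maps $\varepsilon$ are weak homotopy equivalences over $\hat s$, where their sources are the cell complexes $|Y_s|$ and $|Q_s|\times|Y_s|$.

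Let $O_s\subseteq B$ be the open star of $s$. The parts of $|Y|$ and $|X_0|$ over $O_s$ deformation retract to their parts over $\hat s$, by moving the first coordinate of each cell linearly. The parts of $P$ and $E\times_BP$ over $O_s$ are weakly equivalent to their fibers, since $O_s$ is contractible. Thus both maps $\varepsilon$ are weak homotopy equivalences over $O_s$. As $O_s\cap O_{s'}$ is empty or equal to $O_{s\cup s'}$, Theorem \ref{thm:mccord}(b) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:main} for Alexandroff spaces and remarks}\label{sec:alexandroff}

Clearly (3) and (4) imply (2). If $X$ realizes $(f,\rho)$, then the action of $G=Aut(X)$ on $X$ induces $\rho f$, so (2) implies (1).

\begin{proof}[\textbf{Proof that (1) implies (4)}]
We enlarge $X_0$ to a poset $X_1$ and show that its self-homotopy equivalences are determined, up to homotopy, by maps $X_1\to Y$ over $\Sigma$. We then reduce any such map, in three steps, to one of the maps $R_{n*}$.

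\step{Construction of $X_1$.} Let $D$ be a triangulation of the dunce hat. It is a finite contractible complex in which each edge lies in at least two triangles and each vertex in at least two edges. So, as a poset, it is a minimal finite space.

A \emph{tail} is a simplicial complex built as follows. Start with one vertex, the root. At each vertex $w$ attach $\lambda_w$ copies of $D$, each by one vertex. Repeat this at the new vertices, and take the union of the countably many stages. The copies of $D$ are called \emph{blocks}. The realization of a tail is contractible. Working block by block, we choose a function $\chi$ from its vertices to $\N$ that is injective on each simplex and vanishes at the root.

For each $q\in Q$ take two tails. We choose the cardinals $\lambda_w$ larger than $\kappa=\#Q+\#Y$ and pairwise distinct, as $w$ runs over the vertices of all the tails. Let $Q^+$ be the disjoint union of $Q$ and the tails, where in addition the two roots belonging to $q$ are placed below every $q'\geq q$. Collapsing to $q$ its two tails gives an order-preserving retraction $Q^+\to Q$, which makes $Q^+$ a poset over $\Sigma$. Put
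$$X_1=Q^+\times_\Sigma Y.$$
Let $\pi:X_1\to Q^+$ be the projection and $r:X_1\to X_0$ the induced retraction. If $W$ is a tail at $q\in Q_s$ with root $w_0$, then $\pi^{-1}(W)=W\times Y_s$. All relations between this set and the rest of $X_1$ follow from the relations $(w_0,y)\leq(q,y)$.

Let $X'$ be the union of $X_0$ and the sets $\{w_0\}\times Y_s$. On $X'$ we have $r\geq id$, so $X'$ deformation retracts to $X_0$. The complex $\K(X_1)$ is obtained from $\K(X')$ by gluing each $\K(W\times Y_s)$ along its deformation retract $\K(\{w_0\}\times Y_s)$. Hence $X_0\to X_1$ is a weak homotopy equivalence.

\step{Self-homotopy equivalences preserve $\pi$ up to homotopy.} Let $\gamma:X_1\to X_1$ be homotopic to the identity. We claim that
\begin{equation}\label{eq:fixed}
\pi\gamma(d,y)=d\quad\text{for every $(d,y)\in X_1$ with $d$ in a tail.}
\end{equation}
For a block $D$ there is an order-preserving retraction $r_D:Q^+\to D$ that sends each point outside $D$ to the vertex of $D$ through which it is connected to $D$. The self-map $d\mapsto r_D\pi\gamma(d,y)$ of $D$ is homotopic to the identity, so it is the identity by Theorem \ref{thm:stong}. This gives \eqref{eq:fixed} when $d$ is not a vertex. A vertex is the only common lower bound of the edges that contain it, so \eqref{eq:fixed} holds for vertices too.

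Let $\Phi$ be a self-homotopy equivalence of $X_1$ with homotopy inverse $\Phi'$. Note that $\#F_x=\lambda_w$ if $\pi(x)$ is a vertex $w$ of a tail, and $\#F_x\leq\kappa$ for all other $x\in X_1$. Let $\pi(x)=w$ be such a vertex. By \eqref{eq:fixed} applied to $\Phi'\Phi$, the set $\Phi(F_x)\subseteq F_{\Phi(x)}$ has $\lambda_w$ points. So $\pi\Phi(x)$ is a vertex $w'$ of a tail with $\lambda_{w'}\geq\lambda_w$. The same argument applies to $\Phi'$ at $\Phi(x)$, and $\pi\Phi'\Phi(x)=w$. Hence $\lambda_w\geq\lambda_{w'}$, and $w'=w$.

Let $(z,y)\in X_1$ and write $\Phi(z,y)=(z',y')$. If $z$ lies in a tail, it is the least upper bound in $Q^+$ of its vertices. If $z\in Q$, it is the least upper bound of its two roots. For each of these vertices $w$ we have $(w,y)\leq(z,y)$, so $w\leq z'$. Thus $z\leq z'$, and $s(z)\subseteq s(z')$. Let $\phi(z,y)$ be the restriction of $y'$ to $s(z)$, with the same labels. Then $\phi:X_1\to Y$ is an order-preserving map over $\Sigma$ and $(\pi,\phi)\leq\Phi$. In particular, $\Phi\simeq(\pi,\phi)$. Replacing $\phi$ by a map $\psi\sim\phi$ does not change the homotopy class of $(\pi,\phi)$.

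\step{Removing the tails.} We show that $\phi\sim\phi_1r$ for some $\phi_1$. Write $\phi=(a,u)$. Let $W$ be a tail at $q\in Q_s$ with root $w_0$. For $y\in Y_s$ and $j\in A_y$, let $y_j\leq y$ be the point of $Y_s$ whose only label is $j$. For a vertex $i$ of $W$ put $c(i,y_j)=\min a(i,y_j)$. For $w\in W$, $\mu\in\Delta^w$ and $\nu\in\Delta^{A_y}$ put
$$m_y(\mu,\nu)=\sum_{i\in w,\ j\in A_y}\mu_i\nu_j\,c(i,y_j)\in\Delta^{a(w,y)},\qquad\Psi_y(t,\mu,\nu)=u_{(w,y)}(t,m_y(\mu,\nu)).$$
This defines continuous maps $\Psi_y:\Delta^s\times|W|\times\Delta^{A_y}\to P$ over $B$, compatible as $y$ varies in $Y_s$.

Identify $\N\times\N\times(\N\cup\{\infty\})$ with $\N$ and define new sets of labels by
\begin{align*}
b(q,y)&=a(q,y)\times A_y\times\{0,\infty\}&&\text{on }X_0,\\
b(w,y)&=\{(c(i,y_j),j,\chi(i))\mid i\in w,\ j\in A_y\}&&\text{on each }W\times Y_s.
\end{align*}
Then $b$ is order-preserving on $X_1$, because $\chi(w_0)=0$. The set $b(w,y)$ is in bijection with $w\times A_y$, so a point $\zeta\in\Delta^{b(w,y)}$ has two affine projections $\mu\in\Delta^w$ and $\nu\in\Delta^{A_y}$. Let $\theta_{(w,y)}(t,\zeta)=m_y(\mu,\nu)$, and let $\theta_{(q,y)}$ be induced by the projection $b(q,y)\to a(q,y)$. These maps agree at the roots, so they form a compatible family. Lemma \ref{lem:criterion}(i) gives a map $\phi_1\sim\phi$ with labels $b$. At $(w,y)$ it is given by $(t,\zeta)\mapsto\Psi_y(t,\mu,\nu)$.

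Let $CW$ be the simplicial cone on $W$ with apex $\infty$. Since $|W|$ is contractible, there is a retraction $\delta:|CW|\to|W|$ that maps the edge $\{w_0,\infty\}$ to $w_0$. Put $c(\infty,y_j)=c(w_0,y_j)$ and $\chi(\infty)=\infty$. We extend $\phi_1$ from $W\times Y_s$ to an order-preserving map on $CW\times Y_s$, using the same formula for $b$ and the maps $(t,\zeta)\mapsto\Psi_y(t,\delta(\mu),\nu)$. By the choice of $\delta$,
\begin{equation}\label{eq:root}
\phi_1(\{w_0,\infty\},y)\leq\phi_1(q,y).
\end{equation}
Therefore, for $w\in W$,
$$\phi_1(w,y)\ \leq\ \phi_1(w\cup\{\infty\},y)\ \geq\ \phi_1(\infty,y)\ \leq\ \phi_1(q,y).$$
Use any one of these four expressions on all the sets $W\times Y_s$, and use $\phi_1$ on $X_0$. By \eqref{eq:root}, the result is an order-preserving map $X_1\to Y$. Hence $\phi_1\sim\phi_1r$. From now on we only need the restriction of $\phi_1$ to $X_0$.

\step{Removing the dependence on $Q$.} For a vertex $v$ of $\Sigma$ and $\omega\in\Omega$, there is exactly one point $q_{v,\omega}\in Q$ over $v$ whose only label is $\omega$. Attach to $\omega$ the function that sends each minimal point $y$ of $Y$, lying over a vertex $v$, to the set of labels of $\phi_1(q_{v,\omega},y)$. There are at most $2^{\#Y}$ such functions. By the choice of $\Omega$, there is an injection $\iota:\Omega\to\Omega$ such that all the elements of its image have the same function $a_0$. By Lemma \ref{lem:relabel}, $\phi_1\sim\phi_2=\phi_1\circ(\iota_*\times id)$ on $X_0$.

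For $y\in Y$, let $a_1(y)$ be the union of the sets $a_0(y')$ over the minimal points $y'\leq y$. This set is contained in the set of labels of $\phi_2(q,y)$, because $(q_{v,\omega},y')\leq(q,y)$ when $y'$ lies over $v$ and $\omega\in A_q$. Restricting to these labels defines a map $\phi_3\leq\phi_2$ over $\Sigma$.

If $q\leq q'$ in $Q_s$ and $y\in Y_s$, then $\phi_3(q,y)\leq\phi_3(q',y)$. These two points lie over $s$ and have the same labels, so they are equal. Since $Q_s$ is non-empty and connected, $\phi_3(q,y)=\psi(y)$ for a function $\psi:Y\to Y$ over $\Sigma$. It is order-preserving, because $q$ can be restricted to any face of $s$.

\step{Self-maps of $Y$.} For $y\in Y_s$, $v\in s$ and $j\in A_y$, let $y_{v,j}\leq y$ be the corresponding minimal point, and let $c_{v,j}$ be the least label of $\psi(y_{v,j})$. Apply Lemma \ref{lem:criterion}(i) with $\theta_y(t,\nu)=\sum t_v\nu_jc_{v,j}$. It allows us to assume that $\psi(y)$ has the labels $A_y$ for every $y$. Such a map is the same thing as a continuous map $\bar\psi:|Y|\to P$ over $B$. For instance, $R_{n*}$ corresponds to $R_n\varepsilon$.

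Let $y_0=(v_0,\{0\},p_0)$. By Lemma \ref{lem:fibrations}(a), $\bar\psi(y_0)$ is joined by a path in its fiber to $p_0n=R_n\varepsilon(y_0)$ for some $n\in N$. By Lemma \ref{lem:weak}, the CW-complex $|Y|$ is contractible. Since $P\to B$ is a Serre fibration, the path extends to a homotopy over $B$ from $\bar\psi$ to $R_n\varepsilon$. By Lemma \ref{lem:criterion}(ii), $\psi\sim R_{n*}$.

\step{Conclusion.} Let $T_n=id\times R_{n*}:X_1\to X_1$. We have shown that every self-homotopy equivalence of $X_1$ is homotopic to some $T_n$. We have $T_1=id$ and $T_nT_{n'}=T_{n'n}$. By Lemma \ref{lem:criterion}(ii), the homotopy class of $T_n$ depends only on $[n]\in H$. So
$$H\to\E(X_1),\qquad[n]^{-1}\mapsto[T_n],$$
is a surjective homomorphism.

Suppose that $T_n\simeq id$, and take a point $w$ of a tail over $v_0$. By \eqref{eq:fixed}, the track of $(w,y_0)$ under the homotopy stays in $\{w\}\times Y_{v_0}$. Thus $y_0$ and $R_{n*}y_0$ lie in the same component of $Y_{v_0}$. Then $p_0$ and $p_0n$ are joined by a path in their fiber, and $[n]=1$. Hence $\E(X_1)\cong H$.

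The weak homotopy equivalences $X_1\leftarrow X_0\leftarrow|X_0|\to E\times_BP$ carry $T_n$ to $id\times R_n$. By Lemma \ref{lem:fibrations}(b), $X_1$ is weak homotopy equivalent to $K$ and $\sigma=\rho$. Finally, $g\mapsto T_{g^{-1}}$ is an action of $G$ on the connected poset $X_1$, and the class of $T_{g^{-1}}$ corresponds to $f(g)$. Lemma \ref{lem:aut}, applied to this action, gives an Alexandroff space that realizes $(f,\rho)$.
\end{proof}

\begin{rem}\label{rem:large}
By \eqref{eq:fixed}, any space homotopy equivalent to $X_1$ has at least $\lambda_w$ points, and $\lambda_w$ can be as large as we wish. Likewise, by Theorem \ref{thm:stong}, any space homotopy equivalent to the space $Z^+$ of Section \ref{sec:finite} has at least $\#V$ points.
\end{rem}

\begin{rem}
Connectedness is needed in (4). Let $G=H=\Z_3$ permute a discrete space $K$ with three points cyclically, and let $f=id$. An Alexandroff space realizing this pair would be the topological sum of three homeomorphic components. It would then have a homeomorphism of order two.
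\end{rem}

\section{Proof of Theorem \ref{thm:monoid} and the Hausdorff case}\label{sec:hausdorff}

As in \cite{degroot,trnkova}, we encode the monoid by means of a space with very few maps. To keep the weak homotopy type, we use a union of arcs that are tied together only by uncountable convergence. The ties are modelled on the non-regular Hausdorff spaces of P. Urysohn \cite{urysohn}.

\begin{lem}\label{lem:J}
Let $\kappa\geq2^{\aleph_0}$ be a cardinal. There are a set $\Lambda$ with $\#\Lambda>\kappa$ and a topology on $J=\Lambda\times[0,3]$, coarser than that of the sum of the arcs, with the following properties. Here $J_0=\Lambda\times\{0\}$ and $J'=J\setminus J_0$.
\begin{enumerate}
\item[(a)] $J_0$ is closed and discrete. Every countable union of arcs is closed and has the sum topology.
\item[(b)] $J/J_0$ is Hausdorff, and the points $(\beta,0)$ have pairwise disjoint open neighbourhoods $O_\beta$.
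\item[(c)] Every continuous map from $J'$ or $J$ to a $T_1$ space with at most $\kappa$ points is constant.
\item[(d)] Every continuous map $J\to J/J_0$ is constant or is the quotient map.
\end{enumerate}
\end{lem}
\begin{proof}
\step{Construction of $J$.} Let $\Lambda_0$ be a single point. To obtain $\Lambda_{k+1}$ from $\Lambda_k$, add a new set $\Lambda_{xy}$ for each ordered pair $(x,y)$ of distinct points of $\Lambda_k\times(0,3]$ not treated before. We choose the cardinals $\lambda_{xy}=\#\Lambda_{xy}$ regular, larger than $\kappa$ and pairwise distinct. Let $\Lambda=\bigcup\Lambda_k$. For $\beta\in\Lambda_{xy}$ put $I^-_\beta=\{\beta\}\times(1,2)$ and $I^+_\beta=\{\beta\}\times(2,3)$. By \emph{almost all} $\beta\in\Lambda_{xy}$ we mean all but fewer than $\lambda_{xy}$.

A set $U\subseteq J$ is open if it meets each arc in an open set and, for every pair $(x,y)$:
\begin{itemize}
\item if $x\in U$, then $I^-_\beta\subseteq U$ for almost all $\beta\in\Lambda_{xy}$;
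\item if $y\in U$, then $I^+_\beta\subseteq U$ for almost all $\beta\in\Lambda_{xy}$.
\end{itemize}
A set that is closed in each arc and meets only countably many intervals $I^\pm_\beta$ is closed. This gives (a).

\step{Proof of (b).} For $\beta\in\Lambda_{xy}$, let $p$ send $I_\beta^-$ to $x$ and $I_\beta^+$ to $y$. The partial function $p$ lowers the stage of the construction, so it can be iterated only finitely often at any point. Given a finite set $S\subset\Lambda$, define $p_S(z)$ by iterating $p$, possibly zero times, until we reach $S\times[0,3]$ or a point where $p$ is undefined.

Let $V\subseteq(S\times[0,3])\cup(\Lambda\times[0,1))$ be open in each arc. Then $p_S^{-1}(V)$ is the union of $V$ and some intervals $I_\beta^\pm$. It satisfies the two conditions above, with exceptions only for $\beta\in S$, so it is open. Disjoint sets $V$ give disjoint open sets. In this way we separate two points of $J'$, or a point of $J'$ from $J_0$. We take $O_\beta=p_\emptyset^{-1}(\{\beta\}\times[0,1))$.

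\step{Proof of (c).} Let $g$ be a continuous map from $J'$ to a $T_1$ space and fix a pair $(x,y)$. Say that $g$ is \emph{flat at $x$} if $g(I_\beta^-)=\{g(x)\}$ for almost all $\beta\in\Lambda_{xy}$, and \emph{flat at $y$} if $g(I_\beta^+)=\{g(y)\}$ for almost all $\beta\in\Lambda_{xy}$. If both hold, then $g(x)=g(\beta,2)=g(y)$ for some $\beta$.

If the target has at most $\kappa$ points, then each fiber of $g$ is an intersection of at most $\kappa$ open sets. As $\lambda_{xy}>\kappa$ is regular, $g$ is flat at $x$ and at $y$. So $g$ is constant on $J'$, which is dense in $J$.

\step{Proof of (d).} Let $g:J\to J/J_0$ be continuous, and regard $J'$ as an open subset of $J/J_0$. Fix $(x,y)$, put $\lambda=\lambda_{xy}$, and suppose that $g$ is not flat at $x$. For $\lambda$ indices $\beta\in\Lambda_{xy}$ choose $z_\beta\in g(I_\beta^-)$ different from $g(x)$. Every neighbourhood of $g(x)$ contains almost all $z_\beta$, so no value is repeated $\lambda$ times. Since $\lambda$ is regular and larger than $2^{\aleph_0}$, we can pass to $\lambda$ of these points that lie in $J'$ and on distinct arcs. We can also arrange that the indices of these arcs belong either all to the same set $\Lambda_{x'y'}$ or to pairwise different ones.

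Let $Z$ be this set of points. For $(x',y')\neq(x,y)$, the set $Z\cup\{x,y\}$ meets fewer than $\lambda_{x'y'}$ of the arcs indexed by $\Lambda_{x'y'}$, because $\lambda_{x'y'}\neq\lambda$. Hence $Z\cup\{x,y\}$ is closed in $J$, and so in $J/J_0$. As $g(x)$ is in the closure of $Z$ but not in $Z$, we get $g(x)\in\{x,y\}$. The same argument works at $y$. Consequently,
\begin{equation}\label{eq:pair}
g(x),g(y)\notin\{x,y\}\quad\text{implies}\quad g(x)=g(y).
\end{equation}

Suppose that $g$ is not the quotient map. Then the open set $A=\{x\in J'\mid g(x)\neq x\}$ is non-empty. Each point of $A$ has a neighbourhood $U\subseteq J'$ with $g(U)\cap U=\emptyset$, and $g$ is constant on $U$ by \eqref{eq:pair}. So $g$ is flat at both points of any pair in $A$. Hence $g$ takes a single value $c$ on the closure $\overline A$. If there were $y\in J'\setminus\overline A$, take $x\in A$. For almost all $\beta\in\Lambda_{xy}$ we would have $I^-_\beta\subseteq A$ and $I^+_\beta\cap A=\emptyset$, and then $c=g(\beta,2)=(\beta,2)$. This is impossible for two different $\beta$. Thus $\overline A=J$ and $g$ is constant.
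\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:monoid}}]
Replace $K$ by the mapping cylinder of an orbit map $M\to K$. Then $M$ acts faithfully and no element acts by a constant map.

\step{Construction of $X$ and properties.} Take $J$ from Lemma \ref{lem:J} with $\kappa\geq\#M,\#K$, and choose a surjection $\Lambda\to K$, $\beta\mapsto k_\beta$. Let $X$ be obtained by attaching $M\times J$ to $K$ along the map $M\times J_0\to K$ given by $(m,(\beta,0))\mapsto mk_\beta$. The monoid $M$ acts on $X$ through its actions on $M$ and $K$. This is an action in the sense of Definition \ref{df:action}, since the product with a compact Hausdorff space preserves quotient maps.

Let $\pi:X\to J/J_0$ be the projection, which sends $K$ to a point. Points with different images under $\pi$ have disjoint neighbourhoods. So do two points of the open subspace $M\times J'$. The open set $K\cup\bigcup_\beta(M\times O_\beta)$ retracts to $K$ by $(m,z)\mapsto mk_\beta$ for $z\in O_\beta$, so two points of $K$ can be separated as well. Hence $X$ is Hausdorff.

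Let $X'$ be the same set with the topology of the mapping cylinder of $M\times\Lambda\to K$. The identity $X'\to X$ is continuous. By Lemma \ref{lem:J}(a), a closed subset of $X'$ that lies over countably many arcs is closed in $X$. So $X$ and $X'$ have the same convergent sequences, and hence the same continuous maps from metrizable spaces. Therefore $K\to X$ is a weak homotopy equivalence.

\step{Self-maps of $X$.} For $m\in M$ let $j_m:J\to X$ send $z$ to the class of $(m,z)$. We first show that a continuous map $g:J\to X$ is constant or equal to some $j_m$. If $\pi g$ is constant, then the image of $g$ has at most $\kappa$ points, and $g$ is constant by Lemma \ref{lem:J}(c). Otherwise $\pi g$ is the quotient map, by (d). Then $g(z)=(u(z),z)$ on $J'$, where $u$ is constant by (c). By density, $g=j_m$ for some $m$.

Let $\phi:X\to X$ be continuous, and note that $j_1(J_0)=K$. Suppose that $\phi j_1$ is a constant $c$. Then every $\phi j_m$ takes the value $c$ on $J_0$. No $j_n$ is constant on $J_0$, so every $\phi j_m$ is constant, and $\phi$ is constant.

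Suppose instead that $\phi j_1=j_n$. Then $\phi(k)=nk$ on $K$, so $\phi j_m(\beta,0)=nmk_\beta$. This is not constant in $\beta$, so $\phi j_m=j_{n'}$ with $n'k=nmk$ for all $k\in K$. By faithfulness $n'=nm$. Thus $\phi$ is multiplication by $n$.

\step{Homotopies.} Let $\phi_t$ be a homotopy of self-maps of $X$ and fix distinct $z,z'\in J'$. The map $\phi_t$ is constant if and only if $\pi\phi_t(1,z)=\pi\phi_t(1,z')$. It belongs to $M$ if and only if these two points are $z$ and $z'$. Both conditions are closed in $t$. So if one $\phi_t$ belongs to $M$, then all do, say $\phi_t=m_t$. Since $\phi_t(1,z)=(m_t,z)$, the map $t\mapsto m_t$ is a path in $M$. Conversely, every path in $M$ gives a homotopy.
\end{proof}

\begin{proof}[\textbf{Proof that (1) implies (3) in Theorem \ref{thm:main}}]
Let $N$ be given by Lemma \ref{lem:N} and regard $[0,1]$ as a monoid under multiplication. Consider the submonoid
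$$M=(N\times\{0\})\cup(G\times[0,1])\subseteq N\times[0,1],$$
acting on $K$ through $N$. Its group of units is $G\times\{1\}$. We have $\pi_0(M)=\pi_0(N)=H$, and the component of $(g,1)$ is $f(g)$. The space $X$ of Theorem \ref{thm:monoid} therefore satisfies $Aut(X)=G$, $\E(X)=H$ and $\tau=f$. Since $K\to X$ is equivariant, $\sigma=\rho$.
\end{proof}

\section{Weak homotopy types, homotopy groups and homology groups}\label{sec:corollaries}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:type}}]
The trivial homomorphism $\rho$ is induced by the trivial action, and a finite CW-complex is homotopy equivalent to a finite simplicial complex. So Theorems \ref{thm:main} and \ref{thm:finite} give the Hausdorff case, and also the other two cases when $K$ is connected.

In general, well-order the components of $K$. Realize $f$ on the first one, and the homomorphism between trivial groups on each of the others. By Remark \ref{rem:large}, each space can be chosen not homotopy equivalent to any earlier one. A self-homotopy equivalence of their topological sum $X$ then preserves each summand. So $Aut(X)$ and $\E(X)$ are the products of the corresponding groups of the summands, and $\tau=f$.
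\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:modules}}]
By Theorem \ref{thm:main} with $G$ trivial, it is enough to find $K$ and $\rho:H\to\E(K)$ inducing the given actions. For (a), take a CW approximation of $K(\Pi,1)\times\prod_{n\geq2}K(M_n,n)$, and use that $\E(K(\Pi,1))=Out(\Pi)$ and that $\E(K(M_n,n))$ is the automorphism group of the Abelian group $M_n$. For (b), let $K_n$ be a wedge of $n$-spheres indexed by a basis of $M_n$. Homology identifies the pointed homotopy classes of self-maps of $K_n$ with the endomorphisms of the Abelian group $M_n$. Take $K=\bigvee_{n\geq2}K_n$.
\end{proof}

\begin{rem}
More generally, Theorem \ref{thm:main} shows that the requirement $\E(X)\cong H$ in \cite[Question 1.1]{cgv1} imposes no restriction. A non-zero graded $\Z H$-module is realizable in the sense of that question if and only if it is the homology of a CW-complex $K$ equipped with a homomorphism $H\to\E(K)$.
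\end{rem}

\begin{rem}
The spaces built in Sections \ref{sec:alexandroff} and \ref{sec:hausdorff} are very large, and the Hausdorff ones are not first countable. We do not know whether condition (1) of Theorem \ref{thm:main} is also sufficient for realization by a metrizable space.
\end{rem}

\end{document}
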